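\documentclass[runningheads]{llncs}
\usepackage{amsmath, amssymb}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bI}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vell}{\boldsymbol{\ell}}
\newcommand{\OPT}{\mathsf{OPT}}

\begin{document}

\title{A Tight Revenue Guarantee for Virtual Welfare Maximizers under Arbitrary Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In an assortment auction, buyers have independent random rankings over fixed-price products, and the set of buyers served must lie in a downward-closed family. Ma showed that the optimal deterministic auction is a virtual welfare maximizer when the rankings come from Markov chains, and that this fails in general. We determine exactly how much of his theorem survives for arbitrary ranking distributions. Some virtual welfare maximizer always earns a fraction
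\[
\gamma=\max_{\kappa>0}\ \kappa\int_\kappa^\infty\frac{e^{-u}}{u}\,du\approx0.2815
\]
of the optimal revenue, and no larger constant is possible. We also give a black-box reduction from the auction problem to single-buyer assortment optimization that loses only a constant factor. The method extends to quasi-linear buyers with arbitrary multi-dimensional valuations. For them, in every service-constrained environment, a dominant-strategy virtual welfare maximizer earns $1/e$ of the optimal Bayesian incentive-compatible revenue. The previous general guarantee for marginal revenue maximization lost a factor logarithmic in the number of buyers.
\end{abstract}

\section{Introduction}

Myerson's optimal auction \cite{myerson} converts each buyer's report into one number, her virtual valuation, and serves the feasible set of buyers with the largest total. This works for any constraint on the set of winners, but it relies on preferences being one-dimensional. In this paper we ask how much revenue the same format can guarantee when preferences are arbitrary.

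Our main setting is the \emph{assortment auction} of Ma \cite{ma20}. Products have fixed prices, and each buyer privately ranks the products she is willing to buy. The rankings are drawn independently from known distributions. The seller wants a deterministic, dominant-strategy truthful mechanism with maximum expected revenue, subject to a downward-closed constraint on the set of buyers served.

Following Ma, we call a virtual welfare maximizer \emph{Myersonian}. He proved that a Myersonian mechanism is optimal under Markov Chain choice models. He also gave an example outside this class, in which the virtual valuations defined by the revenue frontier earn $36/16$ and a non-Myersonian mechanism earns $37/16$. This leaves two questions. Can the advantage of non-Myersonian mechanisms be unbounded? And does the ability to optimize assortments for one buyer lead to good auctions for many?

\subsection{Motivation and Related Problems}

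\paragraph{Assortment optimization.}
With one buyer, the problem is to choose an assortment. This is hard to approximate for general ranking distributions \cite{aouad}. However, exact or approximate algorithms are known for many choice models other than Markov chains, including nested logit \cite{davis} and mixtures of a constant number of logit models \cite{desir}. A reduction that treats the choice model as a black box turns all of them into auctions. Ma \cite{ma23} studies the different question of when lotteries beat assortments, mainly for a single buyer.

\paragraph{Marginal revenue maximization.}
The closest general theory is that of Alaei, Fu, Haghpanah and Hartline \cite{afhh}, who extend the marginal revenue view of Bulow and Roberts \cite{bulow} to multi-dimensional and non-linear preferences. Their setting, in which feasibility depends only on who is served, is called a \emph{service-constrained environment}. They show that maximizing marginal revenue is optimal for ``revenue-linear'' buyers. They prove constant approximation factors for matroids, and for unit-demand buyers whose values are independent across services. With general preferences and a general downward-closed constraint on $m$ buyers, their factor is $O(\log m)$, and their general implementation is Bayesian incentive-compatible. We are not aware of an earlier constant factor at this level of generality, for either ordinal or quasi-linear buyers.

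\paragraph{Posted prices and posted assortments.}
For matroids, constant factors follow by relaxing feasibility to hold in expectation and making sequential offers \cite{chms,yan}. That approach cannot handle all downward-closed constraints. Sequential offers can lose a factor $\Omega(\log m/\log\log m)$ even for one-dimensional buyers \cite{chms}.

\subsection{Results for Assortment Auctions}

Let $\gamma$ be the constant in the abstract. The maximum defining it is attained at $\kappa\approx0.435$, and $1/\gamma\approx3.55$.

Our main result is that $\gamma$ is exactly the worst-case ratio between the best Myersonian auction and the optimal auction. The guarantee (\textbf{Theorem~\ref{thm:main}}) holds for all prices, all ranking distributions and all downward-closed constraints. In the matching instances (\textbf{Theorem~\ref{thm:tight}}), a deterministic truthful auction beats every Myersonian one by a factor approaching $1/\gamma$, however the virtual valuations are chosen.

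The virtual valuations in Theorem~\ref{thm:main} may depend on the whole instance. Myerson's depend only on the buyer's own distribution, and we can recover that property at the cost of a further constant. From any $\alpha$-approximation algorithm for assortment optimization we compute, for each buyer separately, virtual valuations that earn $0.12\alpha$ of the optimum under every constraint (\textbf{Theorem~\ref{thm:alg}}).

Finally, we let the seller set prices and sell lotteries to quasi-linear buyers, whose values for different services may be arbitrarily correlated. A dominant-strategy Myersonian mechanism earns $1/e$ of the revenue of the optimal Bayesian incentive-compatible mechanism (\textbf{Theorem~\ref{thm:ql}}).

We do not claim that $0.12$ or $1/e$ is tight. As in \cite{ma20}, feasibility depends only on the set of buyers served.

\subsection{Description of the Myersonian Auction}

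From the viewpoint of one buyer, the optimal auction shows a random assortment $T$, determined by her competitors. A ranking $l$ makes a purchase with some probability $y(l)$. The obstacle to assigning virtual valuations is that the realizations of $T$ need not be nested.

We replace them by a nested family indexed by a level of competition $\tau\in(0,1]$. At level $\tau$, take the union of about $\kappa/\tau$ independent copies of $T$, and delete the products whose price is below a shadow cost $w(\tau)$. If $y(l)$ is comparable to $\tau$, then with constant probability exactly one copy appeals to $l$, and $l$ pays what it paid in the optimal auction. Other rankings may behave quite differently, but after the deletion each of their purchases covers the shadow cost. Integrating over $\tau$ gives $\gamma$. A minimax argument takes care of the unknown function $w$.

\subsection{Establishing Tightness}

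The difficulty is to make a \emph{deterministic} auction do so much better. We use the sum strategy from hat-guessing games, which were brought to auction design in \cite{hats}. Each ranking encodes an element of a cyclic group, and each buyer is shown an assortment indexed by the sum of the other buyers' elements. Whether she buys is then governed by the sum of all the elements. This coordinates the purchases, although no buyer can influence her own assortment.

We link the group to the products through a quasi-random map. A seller who combines several of these assortments then suffers as much cannibalization as if they had been sampled independently, which is the loss in our guarantee.

\section{Definition of Assortment Auctions}\label{sec:def}

There are products $j\in N$ with prices $r_j\ge0$, and buyers $M=\{1,\ldots,m\}$. A \emph{list} is an ordered subset of $N$. When shown an assortment $S\subseteq N$, a buyer purchases the first product on her list that belongs to $S$, if there is one. Buyer $i$ has a private list $\ell_i$, drawn independently from a distribution $P_i$.

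A deterministic mechanism assigns each buyer at most one product, at its price. It is \emph{feasible} if, on every profile of reports, the set of buyers assigned a product lies in a given downward-closed family $\cF$. It is \emph{truthful} if a buyer never receives a product outside her list and never gains by misreporting. By the taxation principle \cite[Proposition~1]{ma20}, this is equivalent to letting each buyer $i$ choose from an assortment $T_i(\vell_{-i})$ that depends only on the other reports. We write $\OPT$ for the largest expected revenue of a feasible truthful deterministic mechanism.

\begin{definition}
A feasible truthful mechanism is \emph{Myersonian} if there are maps $V_i$ from reports to $\mathbb{R}\cup\{-\infty\}$ such that only the \emph{winners}
\[
\arg\max_{M'\in\cF}\ \sum_{i\in M'}V_i(\ell_i)
\]
are served or charged. Ties are broken by a fixed order on $\cF$.
\end{definition}

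This definition lets a winner leave without buying, which only strengthens Theorem~\ref{thm:tight}. In Theorem~\ref{thm:main}, every winner buys. Note that for fixed $\vell_{-i}$, the reports with which $i$ wins form an upper level set of $V_i$.

\subsection{Chains and their Virtual Valuations}

We fix a buyer and omit the subscript $i$. The next definition is phrased so that it also covers Section~\ref{sec:ql}.

\begin{definition}
An \emph{offer} $o$ is a set $A(o)$ of reports, together with a truthful single-buyer mechanism in which reports outside $A(o)$ receive and pay nothing. Let $R(o)$ be its expected revenue, and let $Q(o)=P(A(o))$. An assortment $S$ is viewed as an offer with $A(S)=\cQ(S)$, the set of lists that meet $S$.

For a finite family $\cO$ of offers, always including the empty offer, define
\[
\pi_\cO(w)=\max_{o\in\cO}\big(R(o)-wQ(o)\big),\qquad
F_\cO(q)=\min_{w\ge0}\big(\pi_\cO(w)+wq\big).
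\]
The family is a \emph{chain} if the sets $A(o)$ are nested.
\end{definition}

The \emph{frontier} $F_\cO$ is the least non-decreasing concave function above the points $(Q(o),R(o))$. When $\cO$ consists of all assortments, we write simply $\pi$ and $F$.

A chain $\cC$ defines virtual valuations by ironing. Take one offer for each vertex of $F_\cC$, starting from the empty offer $o_0$ and ending at the first maximizer $o_K$. On $A(o_k)\setminus A(o_{k-1})$, let $V_\cC$ be the slope of the $k$-th segment. Outside $A(o_K)$, let $V_\cC=-\infty$. The slopes are positive and strictly decreasing, so
\begin{equation}\label{eq:iron}
\bE\big[V_\cC(\ell)\bI(\ell\in A(o_k))\big]=R(o_k),\qquad
\bE\big[(V_\cC(\ell)-w)^+\big]=\pi_\cC(w)\quad\forall w\ge0.
\end{equation}
The following is essentially \cite[Lemma~1]{ma20}.

\begin{lemma}\label{lem:impl}
Given a chain $\cC_i$ for each buyer, there is a Myersonian mechanism that uses only offers from these chains and earns $\bE[\max_{M'\in\cF}\sum_{i\in M'}V_{\cC_i}(\ell_i)]$.
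\end{lemma}

\subsection{Reduction to a Single Buyer}

Fix a feasible \emph{benchmark} mechanism. Let $y_i(l)$ be the probability that it serves buyer $i$ when her type is $l$, and let
\[
q_i(\tau)=\bP[y_i(\ell_i)\ge\tau],\qquad\tau\in(0,1].
\]

\begin{lemma}\label{lem:red}
\begin{enumerate}
\item[(a)] The mechanism of Lemma~\ref{lem:impl} earns at least $\sum_i\int_0^1F_{\cC_i}(q_i(\tau))\,d\tau$.
\item[(b)] For each buyer $i$, let $\cO_i$ be a finite family of offers and $\beta_i$ a number. Suppose that for every non-decreasing step function $w:(0,1]\to[0,\infty)$, some chain $\cC\subseteq\cO_i$ satisfies
\begin{equation}\label{eq:cond}
\int_0^1\big(\pi_\cC(w(\tau))+w(\tau)q_i(\tau)\big)\,d\tau\ge\beta_i.
\end{equation}
Then there are chains $\cC_i\subseteq\cO_i$ for which the mechanism of Lemma~\ref{lem:impl} earns at least $\sum_i\beta_i$.
\end{enumerate}
\end{lemma}

In the other direction, no Myersonian mechanism exceeds the optimal marginal revenue.

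\begin{lemma}\label{lem:ub}
Let $u_1,\ldots,u_m$ be independent and uniform on $[0,1]$, and let $\bar V_i=F_i'(u_i)$. Every Myersonian assortment auction earns at most $\bE[\max_{M'\in\cF}\sum_{i\in M'}\bar V_i]$. Moreover, $0\le\bar V_i\le\max_jr_j$ and $\bE[(\bar V_i-w)^+]=\pi_i(w)$ for all $w\ge0$.
\end{lemma}

These lemmas are proved in Appendix~\ref{apx:def}. The quantile couplings in Lemmas~\ref{lem:red}(a) and~\ref{lem:ub} follow the marginal revenue framework of \cite{afhh}.

\section{Myersonian Auctions for Arbitrary List Distributions}\label{sec:main}

Take the optimal auction as the benchmark, fix a buyer, and let $T=T_i(\vell_{-i})$ be her random assortment. Let $x_j(l)$ be the probability that list $l$ chooses $j$ from $T$. Then $y(l)=\sum_jx_j(l)$, and the expected payment of $l$ is $p(l)=\sum_jr_jx_j(l)$. From now on, $\kappa$ is the maximizer in the definition of $\gamma$.

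\begin{definition}[Sampled Assortments]
Attach an independent copy of $T$ to each point of a rate-one Poisson process on $[0,\infty)$. Let $U(c)$ be the union of the copies attached to points in $[0,c]$, and let
\[
S(\tau,w)=\{j\in U(\kappa/\tau):r_j\ge w\}.
\]
\end{definition}

Sampling products at a single rate is a familiar way to limit cannibalization \cite{aouad,ma23}. Here we sample whole assortments, at all rates at once.

\begin{proposition}\label{prop:key}
For all $\tau\in(0,1]$ and $w\ge0$, the random assortment $S=S(\tau,w)$ satisfies
\[
\bE[R(S)-wQ(S)]+wq(\tau)\ \ge\ \psi(\tau):=\sum_{l:\,y(l)\ge\tau}P(l)\,p(l)\,\frac{\kappa}{\tau}e^{-\kappa y(l)/\tau}.
\]
Furthermore, $\int_0^1\psi(\tau)\,d\tau=\gamma\,\bE[p(\ell)]$.
\end{proposition}

The proof is in Appendix~\ref{apx:main}. It yields our guarantee.

\begin{theorem}\label{thm:main}
For all prices, all independent list distributions and every downward-closed $\cF$, there is a deterministic Myersonian auction, in which every winner buys a product, that earns at least $\gamma\cdot\OPT$.
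\end{theorem}

\begin{proof}
Fix a buyer and a non-decreasing step function $w$. As $\tau$ grows, the union $U(\kappa/\tau)$ shrinks and the cutoff $w(\tau)$ rises. So in every realization the assortments $S(\tau,w(\tau))$ are nested and form a chain $\cC$. By Proposition~\ref{prop:key}, the expectation of the left side of \eqref{eq:cond} is at least $\gamma\,\bE[p(\ell)]$, and some realization attains this bound.

Apply Lemma~\ref{lem:red}(b), with $\cO_i$ the family of all assortments and $\beta_i=\gamma\,\bE[p_i(\ell_i)]$. These numbers sum to $\gamma\cdot\OPT$. A winner who is shown $S$ has a list in $A(S)=\cQ(S)$, so she buys. \qed
\end{proof}

\subsection{Computing Virtual Valuations from an Assortment Algorithm}

An \emph{$\alpha$-oracle} for $P$ takes any non-negative prices and returns an assortment that earns at least $\alpha$ times the optimum at those prices. We also assume that $R(S)$ and $Q(S)$ can be evaluated. Let $r_{\min}$ and $r_{\max}$ be the smallest and largest positive prices.

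\begin{definition}[Procedure for Defining Virtual Valuations]\label{def:proc}
\begin{enumerate}
\item Let $w$ run through the values $0.02\,r_{\min}\cdot1.02^k$, $k\ge0$, up to the first one exceeding $r_{\max}$. For each, call the oracle with prices $(r_j-w)^+$, and delete from its answer the products with $r_j\le w$. Let $\cO$ be the resulting family.
\item Select the leftmost vertex of $F_\cO$ at which it attains its maximum. Then repeatedly select the rightmost vertex whose abscissa is at most half that of the previous selection, until the origin is reached. Let $S_1,\ldots,S_K$ be the assortments at the selected non-zero vertices, from left to right.
\item Let $o_k$ be the offer that shows $S_k$ and has $A(o_k)=\cQ(S_1\cup\cdots\cup S_k)$. Output $V_\cC$ for the chain $\cC$ of these offers.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:proc}
For all $q\in[0,1]$, we have $F_\cO(q)\ge0.98\,\alpha F(q)$ and $F_\cC(q)\ge\frac7{16}F_\cO(q)$.
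\end{proposition}

The proof is in Appendix~\ref{apx:main}. Minimizing over $w$ in Proposition~\ref{prop:key} gives $F(q(\tau))\ge\psi(\tau)$. Since $0.98\cdot\frac7{16}\cdot\gamma>0.12$, Lemma~\ref{lem:red}(a) implies the following.

\begin{theorem}\label{thm:alg}
Definition~\ref{def:proc} computes virtual valuations for each buyer from her own distribution, using $O(1+\log(r_{\max}/r_{\min}))$ calls to an $\alpha$-oracle. For every downward-closed $\cF$, the resulting deterministic Myersonian auction earns at least $0.12\,\alpha\cdot\OPT$.
\end{theorem}

As with Myerson's auction, running it requires only polynomially many maximum-weight computations over $\cF$.

\subsection{A Matching Instance}

\begin{theorem}\label{thm:tight}
For every integer $H\ge2$, there is an instance with $m$ buyers in which $\OPT\ge m\ln H$, while every Myersonian auction earns at most $m(\gamma\ln H+7)$.
\end{theorem}

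Letting $H\to\infty$ shows that Theorem~\ref{thm:main} cannot be improved. The construction needs a map whose translates behave like independent random maps.

\begin{lemma}\label{lem:quasi}
There are a finite cyclic group $G$ and a map $\varphi:G\to\bZ_H$ with the following property. For every non-empty $I\subseteq\bZ_H$, the set $Z=\varphi^{-1}(I)$ is non-empty, and for every $U\subseteq G$,
\[
\frac{|\{g\in G:|(U+g)\cap Z|=1\}|}{|Z|}\le ce^{-cy}+2,
\]
where $y=|I|/H$ and $c=(|U|-1)^+$.
\end{lemma}

Set $D=|G|^2$ and $\varepsilon=1/(4H|G|)$.

\paragraph{Products.}
There are \emph{levels} $t=1,\ldots,HD$, and level $t$ belongs to \emph{tier} $h(t)=\lceil t/D\rceil$. For each level $t$ and each \emph{color} $a\in G$, there is a product $(t,a)$ with price
\[
\frac{|G|}{D\,h(t)}\,\varepsilon^{-t}.
\]
For each $g\in G$ there is also a product of price zero, called tag $g$. Widely separated price levels were used in a similar way in \cite{aouad}.

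\paragraph{Buyers.}
There are $H$ blocks, indexed by $b\in\bZ_H$, each with $B$ buyers. We take $B$ large after fixing everything else. Under a \emph{shift} $s\in\bZ_H$, the \emph{position} of block $b$ is the representative of $b+s$ in $\{1,\ldots,H\}$.

A buyer in block $b$ draws a uniform \emph{hat} $g\in G$. Independently, she has level $t\ge1$ with probability $\varepsilon^t$, and level $0$ (tier $0$) otherwise. At level $0$, her list contains only tag $g$. At level $t\ge1$, let
\[
W=\{a\in G:\text{block $b$ has position at most $h(t)$ under shift }\varphi(a+g)\}.
\]
She draws $a^*$ uniformly from $W$. Her list begins with all products $(t',a)$ with $t'<t$ and $a\in W\setminus\{a^*\}$, in a fixed order. Next comes her \emph{target} $(t,a^*)$, and last comes tag $g$. The list reveals her level and her hat.

\paragraph{Feasibility.}
Let $\rho_k$ be the probability of having tier at least $k$. A set of buyers is feasible if there is a shift under which, for every $k$, the set contains at most $2\rho_kB+1$ members of the block in position $k$.

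\paragraph{A non-Myersonian auction.}
Call $\vell_{-i}$ \emph{typical} if every report in it lies in the support of its distribution and, for every block and every $k$, at most $2\rho_kB$ of these reports come from that block and have tier at least $k$. If $\vell_{-i}$ is typical, show buyer $i$ all products of color $\sum_{i'\ne i}g_{i'}$. Otherwise show her nothing.

\begin{proposition}\label{prop:hat}
This auction is deterministic, truthful and feasible. For large $B$ it earns at least $m\ln H$.
\end{proposition}

To bound Myersonian auctions, we charge a cost $w_k=|G|\varepsilon^{-(k-1)D}$ for serving a buyer in position $k$.

\begin{proposition}\label{prop:profit}
Let $\Gamma_1=H$, and $\Gamma_k=\gamma H/(k-1)$ for $k\ge2$. For every buyer $i$ and every $k\in\{1,\ldots,H\}$,
\[
\pi_i(w_k)\le\Gamma_k+2\sum_{h=k}^H\frac1h+2.
\]
\end{proposition}

The reason is that a color shown at one level competes with the targets of all higher levels. Higher tiers have longer lists and call for fewer colors, yet the number of competing colors can only grow with the level. The seller's best compromise is one number of colors for all tiers $h\ge k$, which corresponds to the sampling rate $\kappa/\tau$ above. Appendix~\ref{apx:tight} proves these statements and combines them with Lemma~\ref{lem:ub} to prove Theorem~\ref{thm:tight}.

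\section{Myersonian Auctions for Quasi-linear Buyers}\label{sec:ql}

We now drop the fixed prices. Each buyer can receive one of finitely many \emph{services}, which may for instance be bundles of goods. Her type $\theta$ assigns an arbitrary value to each service, and her utility is expected value minus expected payment. Types are independent across buyers and have finite support. The set of buyers served must still lie in $\cF$.

The benchmark is any randomized mechanism that is Bayesian incentive-compatible and interim individually rational. We call a mechanism \emph{truthful} if, for every profile of the other reports, honest reporting maximizes a buyer's utility and makes it non-negative.

\begin{theorem}\label{thm:ql}
For quasi-linear buyers and every downward-closed $\cF$, some truthful Myersonian mechanism earns at least $1/e$ times the revenue of the benchmark.
\end{theorem}

The winners are chosen deterministically, and each picks from a menu of priced lotteries. The proof (Appendix~\ref{apx:ql}) again verifies \eqref{eq:cond}. In place of taking unions, it scales up the benchmark's interim lotteries and payments by a common factor, which causes no cannibalization until a service probability reaches one.

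\appendix
\section*{APPENDIX}

\section{Deferred Proofs from Section~\ref{sec:def}}\label{apx:def}

\begin{proof}[of Lemma~\ref{lem:impl}]
Use $V_i=V_{\cC_i}$. For fixed $\vell_{-i}$, the winning reports of buyer $i$ form an upper level set on which $V_i$ is finite. This set equals $A(o_k)$ for some $k\ge0$. Run the offer $o_k$ for buyer $i$.

The offer depends only on $\vell_{-i}$, so the mechanism is truthful. Only winners are served, so it is feasible. By \eqref{eq:iron}, the expected payment of $i$ given $\vell_{-i}$ is $\bE[V_i(\ell_i)\bI(i\text{ wins})\mid\vell_{-i}]$. Take expectations and sum over $i$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:red}]
Let $X_1,\ldots,X_m$ be independent random variables, each taking finitely many values in some interval $[0,\bar w]$. Let $\cW_i$ be the set of non-decreasing functions $(0,1]\to[0,\bar w]$ that are constant on each step of $q_i$. This is a compact convex set of finite dimension. We claim that there are $w_i\in\cW_i$ with
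\begin{equation}\label{eq:couple}
\bE\Big[\max_{M'\in\cF}\sum_{i\in M'}X_i\Big]\ge
\sum_i\int_0^1\Big(\bE[(X_i-w_i(\tau))^+]+w_i(\tau)q_i(\tau)\Big)d\tau.
\end{equation}

Independently for each $i$, couple $X_i$ with a type $\ell_i'\sim P_i$ so that $X_i$ and $Y_i=y_i(\ell_i')$ are non-decreasing functions of a common uniform variable. Run the benchmark on $\vell'$. It serves a feasible set, so the left side of \eqref{eq:couple} is at least
\[
\sum_i\bE[X_iY_i]=\sum_i\int_0^1\bE[X_i\bI(Y_i\ge\tau)]\,d\tau.
\]
Let $w_i(\tau)$ be the essential supremum of $X_i\bI(Y_i<\tau)$. Then $w_i\in\cW_i$. Almost surely, $X_i\ge w_i(\tau)$ when $Y_i\ge\tau$, and $X_i\le w_i(\tau)$ otherwise. Hence
\[
\bE[X_i\bI(Y_i\ge\tau)]=\bE[(X_i-w_i(\tau))^+]+w_i(\tau)q_i(\tau),
\]
which proves \eqref{eq:couple}.

For (a), take $X_i=V_{\cC_i}(\ell_i)^+$. Since $\cF$ is downward-closed, passing to positive parts does not change the maximum. By \eqref{eq:iron}, the integrand in \eqref{eq:couple} is at least $F_{\cC_i}(q_i(\tau))$.

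For (b), there are finitely many chains, so we can choose $\bar w\ge0$ to bound all their virtual valuations. For a distribution $\mu$ over the chains in $\cO_i$ and for $w\in\cW_i$, let $\Phi_i(\mu,w)$ be the expectation of the left side of \eqref{eq:cond}. This function is continuous, linear in $\mu$ and convex in $w$, and both domains are compact and convex. The minimax theorem \cite{sion} therefore gives $\mu_i$ with $\Phi_i(\mu_i,w)\ge\beta_i$ for all $w\in\cW_i$.

Draw $\cC_i\sim\mu_i$ independently of each other and of the types, and take $X_i=V_{\cC_i}(\ell_i)^+$. By \eqref{eq:iron}, the right side of \eqref{eq:couple} equals $\sum_i\Phi_i(\mu_i,w_i)\ge\sum_i\beta_i$. The left side is the revenue from Lemma~\ref{lem:impl}, averaged over the chains. Some realization of the chains earns at least this average. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:ub}]
Consider a Myersonian auction with maps $V_i$. Independently for each $i$, couple $u_i$ with $\ell_i$ so that $V_i(\ell_i)$ is a non-increasing function of $u_i$.

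Given $\vell_{-i}$, buyer $i$ wins on an upper level set of $V_i$. Up to a null event, this is $\{u_i\le q\}$, where $q$ is its probability. Only winners buy, so $Q_i(T_i(\vell_{-i}))\le q$. Her conditional expected payment is thus at most $F_i(q)=\bE[\bar V_i\bI(u_i\le q)]$. So the revenue is at most the expected sum of $\bar V_i$ over the winners, who form a feasible set.

The bounds on $\bar V_i$ follow from $R_i(S)\le Q_i(S)\max_jr_j$. Finally, concavity gives $\bE[(\bar V_i-w)^+]=\max_q(F_i(q)-wq)=\pi_i(w)$. \qed
\end{proof}

\section{Deferred Proofs from Section~\ref{sec:main}}

\subsection{The Revenue Guarantees}\label{apx:main}

\begin{proof}[of Proposition~\ref{prop:key}]
Let $c=\kappa/\tau$. Fix a list $l$ and a product $j$ on it, and let $z$ be the sum of $x_{j'}(l)$ over the products $j'$ that precede $j$. The copies of $T$ from which $l$ chooses an earlier product arrive at rate $z$. Independently, those from which $l$ chooses $j$ arrive at rate $x_j(l)$. So $l$ chooses $j$ from $U(c)$ with probability
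\[
e^{-cz}\big(1-e^{-cx_j(l)}\big)\ \ge\ cx_j(l)e^{-c(z+x_j(l))}\ \ge\ cx_j(l)e^{-cy(l)}.
\]
If $r_j\ge w$, then in this event $l$ also chooses $j$ from $S$.

Every product in $S$ has price at least $w$. Hence the profit from $l$, meaning its payment minus $w$ if it buys and zero otherwise, is never negative. Its expectation is at least
\[
ce^{-cy(l)}\sum_jx_j(l)(r_j-w)^+\ \ge\ ce^{-cy(l)}\big(p(l)-wy(l)\big)\ \ge\ ce^{-cy(l)}p(l)-w.
\]
Use this bound for the lists with $y(l)\ge\tau$, whose total probability is $q(\tau)$, and use zero for the others. This proves the inequality.

For the integral, lists with $y(l)=0$ have $p(l)=0$. For $y>0$, the substitution $u=\kappa y/\tau$ gives
\[
\int_0^y\frac\kappa\tau e^{-\kappa y/\tau}\,d\tau=\kappa\int_\kappa^\infty\frac{e^{-u}}u\,du=\gamma.
\]
Summing over the lists completes the proof. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:proc}]
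Deleting products does not reduce the sales of the remaining ones. So $\pi_\cO(w')\ge\alpha\pi(w')$ at every grid point $w'$. We show that $\pi_\cO(w)+wq\ge0.98\,\alpha F(q)$ for all $w\ge0$.
\begin{itemize}
\item If $w\le0.02\,r_{\min}$, then $\pi_\cO(w)\ge\alpha\pi(0.02\,r_{\min})\ge0.98\,\alpha\pi(0)\ge0.98\,\alpha F(q)$.
\item If $w\ge r_{\max}$, then $\pi(w)=0$, so $wq\ge F(q)$.
\item Otherwise some grid point $w'$ lies in $[w,1.02w]$, and
\[
\pi_\cO(w)+wq\ge\alpha\pi(w')+w'q/1.02\ge0.98\,\alpha F(q).
\]
\end{itemize}

For the second inequality, write $Q_k=Q(S_k)$ and $R_k=R(S_k)$, with $Q_0=R_0=0$. Let $\sigma_k=Q_1+\cdots+Q_k\le2Q_k$. Since $Q(o_k)\le\sigma_k$, we have $F_\cC(\sigma_k)\ge R_k$. As $F_\cC$ is concave and non-decreasing, it suffices to check the inequality at each vertex $q>0$ of $F_\cO$ up to $Q_K$.

Let $k$ be the smallest index with $Q_k\ge q$. The selection rule gives $q>Q_k/2$. Also $R_k\ge F_\cO(q)$, and by concavity,
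\[
R_{k-1}\ge\frac{Q_{k-1}}qF_\cO(q)\ge\frac{\sigma_{k-1}}{2q}F_\cO(q).
\]
If $q\le\sigma_{k-1}$, then $F_\cC(q)\ge qR_{k-1}/\sigma_{k-1}\ge F_\cO(q)/2$. Otherwise write $q=\sigma_{k-1}+uQ_k$ with $u\in(0,1]$. Then $\sigma_{k-1}/q\ge1-2u$, so
\[
F_\cC(q)\ge(1-u)R_{k-1}+uR_k\ge\Big(\frac{(1-u)(1-2u)}2+u\Big)F_\cO(q).
\]
The coefficient equals $(u-\frac14)^2+\frac7{16}$. \qed
\end{proof}

\subsection{The Matching Instance}\label{apx:tight}

\begin{proof}[of Lemma~\ref{lem:quasi}]
Let $\eta=1/(8H^2)$, and choose $c_0$ with $\bP[\mathrm{Bin}(c_0,1/H)\le1]\le\eta$. Let $\varphi$ be a uniformly random map on a large cyclic group $G$.

Fix $I$, a set $U$ with $|U|\le c_0$, and $d\in\{0,1\}$. The fraction of $g$ with $|(U+g)\cap Z|=d$ has mean $\bP[\mathrm{Bin}(|U|,y)=d]$. Changing one value of $\varphi$ changes this fraction by at most $c_0/|G|$. By the bounded differences inequality \cite{mcdiarmid}, it deviates from its mean by more than $\eta$ with probability at most $2\exp(-2\eta^2|G|/c_0^2)$. The number of triples $(I,U,d)$ is polynomial in $|G|$. So for large $G$, some $\varphi$ has no such deviation. Fix it.

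Taking $|U|=1$ shows that $|Z|/|G|\ge y-\eta\ge y/2$. Suppose $1\le|U|\le c_0$, and let $\lambda=(c+1)y(1-y)^c\le1$. The ratio in the lemma is at most
\[
\frac{\lambda+\eta}{y-\eta}\le\frac\lambda y+\frac{4\eta}{y^2}\le(c+1)e^{-cy}+1\le ce^{-cy}+2.
\]
If $|U|>c_0$, choose $U'\subseteq U$ of size $c_0$. Every $g$ that is counted has $|(U'+g)\cap Z|\le1$, so the ratio is at most $3\eta/(y/2)\le1$. The case $U=\emptyset$ is trivial. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:hat}]
Each assortment depends only on the other reports, so the auction is truthful. If some buyer reports a list outside her support, then nobody else is shown anything, and singletons are feasible.

Suppose now that all reports lie in the supports and that someone buys. Her competitors' reports are typical, so each block has at most $2\rho_kB+1$ members of tier at least $k$. Let $s=\varphi(\sum_ig_i)$. Buyer $i$ can buy only if the color $\sum_{i'\ne i}g_{i'}$ lies in her set $W$. This means that her tier is at least the position of her block under $s$. So the shift $s$ certifies feasibility.

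As $B\to\infty$, the probability that $\vell_{-i}$ is typical tends to one. This event depends only on the levels. Conditional on it, the color shown to $i$ is uniform and independent of her list. With probability $1/|G|$ it equals $a^*$, and she buys her target. Her expected payment is therefore at least
\[
(1-o(1))\sum_{t=1}^{HD}\frac1{Dh(t)}=(1-o(1))\sum_{h=1}^H\frac1h,
\]
which exceeds $\ln H$ for large $B$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:profit}]
Fix an assortment $S$. A buyer of level $t$ who buys anything other than her target pays at most $|G|\varepsilon^{1-t}/D$. These sales contribute at most $H|G|\varepsilon\le1$ to $R(S)$. Targets in tiers below $k$ cost at most $w_k$, so they contribute nothing positive to $R(S)-w_kQ(S)$. It remains to bound the revenue from targets in tiers $h\ge k$.

Let $U_t$ be the set of colors that appear in $S$ at levels up to $t$, with $U_0=\emptyset$. At most $|G|$ levels have $U_t\ne U_{t-1}$. Their targets contribute at most $|G|/D$ per level, and so at most $1$ in total.

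At any other level $t$, a buyer purchases her target only if $U_t\cap W=\{a^*\}$. Here $W=Z-g$, where $Z=\varphi^{-1}(I)$ and $I$ is the set of the $h(t)$ shifts that give her block a position at most $h(t)$. Given the level, this event has probability
\[
\frac{|\{g:|(U_t+g)\cap Z|=1\}|}{|G|\,|Z|}.
\]
Put $c_t=(|U_t|-1)^+$ and $y_t=h(t)/H$. By Lemma~\ref{lem:quasi},
\begin{equation}\label{eq:levels}
R(S)-w_kQ(S)\le2+\sum_{t:\,h(t)\ge k}\frac{c_te^{-c_ty_t}+2}{Dh(t)}.
\end{equation}

The sequence $c_t$ is non-decreasing and the sequence $1/y_t$ is non-increasing. So the closed intervals with endpoints $c_t$ and $1/y_t$ intersect pairwise, and hence share a point $\bar c\ge0$. The function $c\mapsto ce^{-cy_t}$ is unimodal with its peak at $1/y_t$. Therefore $c_te^{-c_ty_t}\le\bar ce^{-\bar cy_t}$ for every $t$.

Each tier has $D$ levels, so by \eqref{eq:levels} it suffices to show that
\[
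\sum_{h=k}^H\frac{\bar ce^{-\bar ch/H}}h\le\Gamma_k.
\]
This is trivial if $\bar c=0$. For $k=1$, the sum is at most $\sum_hH/(eh^2)\le H$. For $k\ge2$, let $\kappa'=\bar c(k-1)/H$. The summand decreases in $h$, so the sum is at most
\[
\int_{k-1}^\infty\frac{\bar ce^{-\bar ch/H}}h\,dh=\frac H{k-1}\cdot\kappa'\int_{\kappa'}^\infty\frac{e^{-u}}u\,du.
\]
By the definition of $\gamma$, this is at most $\Gamma_k$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:tight}]
Proposition~\ref{prop:hat} gives the bound on $\OPT$. For the other bound, take $\bar V_i$ from Lemma~\ref{lem:ub}. A set that is feasible under shift $s$ has total value at most
\[
Y_s=\sum_{k=1}^H\Big(w_k(2\rho_kB+1)+\sum_{i\text{ in position }k\text{ under }s}(\bar V_i-w_k)^+\Big).
\]
Each $Y_s$ is a constant plus $m=HB$ independent terms, whose bounds do not depend on $B$. Its standard deviation is thus $O(\sqrt B)$. There are only $H$ shifts, so $\bE[\max_sY_s]\le\max_s\bE[Y_s]+o(m)$ as $B\to\infty$.

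We have $\rho_k\le2\varepsilon^{(k-1)D+1}$, so $2w_k\rho_k\le4|G|\varepsilon\le1$. By Lemma~\ref{lem:ub} and Proposition~\ref{prop:profit}, the revenue per buyer of any Myersonian auction is at most
\[
\frac1H\sum_{k=1}^H\Big(\Gamma_k+2\sum_{h=k}^H\frac1h+3\Big)+o(1)
\le1+\gamma(1+\ln H)+2+3+o(1).
\]
For large $B$, this is at most $\gamma\ln H+7$. \qed
\end{proof}

\section{Deferred Proof from Section~\ref{sec:ql}}\label{apx:ql}

\begin{proof}[of Theorem~\ref{thm:ql}]
The proofs of Lemmas~\ref{lem:impl} and~\ref{lem:red} use only the definition of an offer, so they apply here.

Fix a buyer. For each set $A$ of her types, let $o_A$ be a revenue-maximizing truthful single-buyer mechanism in which types outside $A$ receive and pay nothing. It exists because it solves a feasible, bounded linear program. Set $A(o_A)=A$, and let $\cO$ be this finite family of offers.

In the benchmark, reporting $\theta'$ yields a lottery over services with total probability $y(\theta')$, for an expected payment $p(\theta')$. Let $u(\theta,\theta')$ be the utility of type $\theta$ for this outcome. The incentive and participation constraints say that
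\begin{equation}\label{eq:bic}
u(\theta,\theta)\ge\max\{u(\theta,\theta'),0\}\qquad\forall\theta,\theta'.
\end{equation}

Fix a non-decreasing step function $w\ge0$. For $\tau\in(0,1]$, let
\[
a_\tau(\theta')=\frac1{\max\{e\tau,\,y(\theta')\}}.
\]
Call $\theta'$ \emph{active} at $\tau$ if $a_\tau(\theta')p(\theta')\ge w(\tau)$. The menu at $\tau$ has one entry for each active $\theta'$, obtained by multiplying its lottery and its payment by $a_\tau(\theta')$. Every entry has service probability at most one.

Let $A_\tau$ be the set of types $\theta$ with $u(\theta,\theta')\ge0$ for some active $\theta'$. Each type in $A_\tau$ takes a favorite entry, breaking ties in favor of her own. The other types take nothing. This is a truthful mechanism that serves only $A_\tau$, so its revenue is at most $R(o_{A_\tau})$.

An active type has $p(\theta')\ge0$. As $\tau$ decreases, $a_\tau(\theta')$ does not fall and $w(\tau)$ does not rise, so the type stays active. The sets $A_\tau$ are therefore nested, and the offers $o_{A_\tau}$ form a chain $\cC$.

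Every entry at $\tau$ costs at least $w(\tau)$. So the profit from each type, net of a cost $w(\tau)$ for belonging to $A_\tau$, is non-negative. Now take a type with $\tau\le y(\theta)\le e\tau$. Her multiplier $a_\tau(\theta)=1/(e\tau)$ is the largest possible. If she is active, then by \eqref{eq:bic} she takes her own entry, and the profit is $p(\theta)/(e\tau)-w(\tau)$. If she is not active, this quantity is negative and is still a lower bound on the profit. Such types have total probability at most $q(\tau)$. Hence
\[
\pi_\cC(w(\tau))+w(\tau)q(\tau)\ \ge\ \bE\Big[\frac{p(\theta)}{e\tau}\,\bI\big(y(\theta)/e\le\tau\le y(\theta)\big)\Big].
\]

The right side integrates over $\tau$ to $\frac1e\bE[p(\theta)\bI(y(\theta)>0)]$. This is at least $\frac1e\bE[p(\theta)]$, because $y(\theta)=0$ forces $p(\theta)\le0$. So \eqref{eq:cond} holds with $\beta_i$ equal to $1/e$ times the benchmark's revenue from buyer $i$, and Lemma~\ref{lem:red}(b) completes the proof. \qed
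\end{proof}

\end{document}
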